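\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\g{\mathfrak{g}}
\def\s{\mathfrak{s}}
\def\ab{\mathfrak{a}}
\def\f{\mathfrak{f}}
\def\ii{\mathfrak{i}}
\def\m{\mathfrak{m}}
\def\lcf{\lbrack\!\lbrack}
\def\rcf{\rbrack\!\rbrack}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Poisson structures without symplectic-like covers]{Poisson structures which admit no\\ symplectic-like Lie algebroid cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

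\begin{abstract}
Every fiberwise linear Poisson structure is induced by a symplectic-like Lie algebroid. We show that this fails for general Poisson structures, even locally and with no restriction on the rank or the anchor. The failure is explained by a structure theorem for such algebroids near a zero of the Poisson tensor. We deduce that a Poisson structure with semisimple isotropy is locally induced in this way if and only if it is linearizable, and that a holomorphic Poisson threefold is so induced near an isolated zero if and only if the isotropy is $\mathfrak{sl}_2$. We also give a log symplectic counterexample, and a global obstruction which is stable under perturbations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}
A symplectic-like Lie algebroid is a Lie algebroid $A\to M$ with a closed nondegenerate $2$-section. It induces a Poisson structure $\pi$ on $M$, and we then call $A$ a {\it cover} of $\pi$. A cover makes much of symplectic geometry available on a Poisson manifold whose rank jumps. This includes Fedosov quantization \cite{NT,LS}, Hamiltonian mechanics \cite{LMM}, Marsden-Weinstein reduction \cite{MPR,LLSS} and Toeplitz quantization \cite{CLM}.

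Regular and $b^k$-symplectic Poisson structures have covers. So does every fiberwise linear Poisson structure, however singular. Marrero, Padr\'on and Rodr\'{\i}guez-Olmos \cite{MPR} develop the reduction of its canonical cover, and they end by proposing to apply their method to Hamiltonian systems on Poisson manifolds. The reach of all these methods depends on one question:
\begin{center}
{\it Does every Poisson structure have a cover, at least locally?}
\end{center}

Cren, Lescure and Mohsen \cite[Remark 2.7]{CLM} point out that the class of covered Poisson structures has not been determined. The obstructions that we know of concern special covers. For actions of Lie algebras with a triangular $r$-matrix, see \cite{MMR,BEWW}. The closest work is that of Rankin \cite{Ra}, who considers generically injective anchors. He proves that the isotropy algebra at a zero of $\pi$ must then contain an abelian ideal of at least half its dimension, and he settles the linear case. No condition on the isotropy algebra alone can obstruct a general cover, because the dual of every Lie algebra has one. We know of no earlier example of a Poisson structure without a cover.

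This article answers the question in the negative, and decides exactly which structures are covered in several natural classes.

\subsection{Covers near a zero}
The main result of Section \ref{s3} is that a covered Poisson manifold has a composition series at each zero $x$, as a finite-dimensional Lie algebra does. Theorem \ref{structure} produces a chain of Poisson submanifolds
$$M=N_0\supset N_1\supset\dots\supset N_k\ni x,$$
each with abelian conormal bundle in the preceding one, which ends in a transverse slice to a coadjoint orbit of a semisimple Lie algebra. It has the following consequences (Corollaries \ref{linear} and \ref{primitive}).

\smallskip
\noindent$\bullet$ If the isotropy algebra at $x$ is semisimple, then $\pi$ is covered near $x$ if and only if it is linearizable at $x$. This holds in the smooth category and for noncompact algebras.

\noindent$\bullet$ Suppose that $\pi$ is covered, that its linear part at $x$ is nonzero, and that the only Poisson submanifolds through $x$ are $\{x\}$ and $M$. Then $M$ is locally the dual of a simple Lie algebra.
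\smallskip

The proof removes abelian ideals from a cover one at a time. This is an algebroid form of the Mackey-Duflo method \cite{Du} and of the reduction of symplectic Lie algebras \cite{BC}; compare also \cite[Section 3.2]{Ra}.

\subsection{Poisson structures without covers}
In Section \ref{s4} we show that
\begin{equation}\label{A2}
\{z,x\}=x,\qquad \{z,y\}=-y,\qquad \{x,y\}=z^2
\end{equation}
has no smooth cover on any neighborhood of $0\in\R^3$. Neither has the Jacobian bracket of a nonsingular cubic form, nor the elliptic log symplectic structure on $\R^4$ built from it. Among analytic structures dimension three is the lowest possible, since every analytic Poisson surface is covered (Proposition \ref{surfaces}).

Section \ref{s5} gives a second obstruction, which is global. It comes from the variation of symplectic areas, familiar from the integrability problem \cite{CF2}. It yields a $C^1$-open set of Poisson structures on a ball in $\R^3$ which are covered near every point but have no global cover (Corollary \ref{stable}).

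In Section \ref{s6} we combine both obstructions with the Hodge theory of singularities. We prove that a holomorphic Poisson threefold is covered near an isolated zero if and only if its isotropy algebra there is $\mathfrak{sl}_2(\C)$ (Theorem \ref{threefold}).

\section{Symplectic-like Lie algebroids}\label{s2}

Unless a category is named, our statements hold for smooth, real analytic and holomorphic objects alike. Lie algebroids have finite rank. We refer to \cite{Ma} for their general theory.

Let $(A,\lcf\cdot,\cdot\rcf,\rho)$ be a Lie algebroid over $M$, and let $\Omega\in\Gamma(\wedge^2A^*)$ be nondegenerate with $d^A\Omega=0$. The Hamiltonian section $H_f$ of a function $f$ is defined by $\Omega(\cdot,H_f)=d^Af$. Then
$$\{f,g\}=\Omega(H_f,H_g)=\rho(H_f)g$$
is a Poisson bracket, and $\lcf H_f,H_g\rcf=H_{\{f,g\}}$. We write $\pi$ for its bivector.

\begin{definition}
The pair $(A,\Omega)$ is a {\it cover} of $\pi$. A Poisson structure is {\it covered near $x$} if its restriction to some neighborhood of $x$ has a cover.
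\end{definition}

The rule $\sigma(df)=H_f$ defines a morphism $\sigma:T^*M\to A$ from the cotangent Lie algebroid, and $\rho\circ\sigma=\pi^\sharp$. Let $K_x=\ker\rho_x$ be the isotropy Lie algebra of $A$ at $x$. The restriction of $\Omega$ to $K_x$ is a $2$-cocycle. Since $\Omega(a,\sigma\alpha)=\alpha(\rho a)$, we have
\begin{equation}\label{perp}
\im\sigma_x=K_x^\perp,\qquad \ker\sigma_x=(\im\rho_x)^0,
\end{equation}
where $\perp$ denotes the $\Omega$-orthogonal. If $x$ is a zero of $\pi$, then $K_x^\perp\subset K_x$, and $\sigma_x$ is a homomorphism from the isotropy algebra $T_x^*M$ of $\pi$ to $K_x$.

\begin{examples}\label{ex}
$(i)$ A Poisson structure of constant rank is covered by the tangent bundle of its symplectic foliation.

$(ii)$ Let $\g$ be a Lie algebra and $TM\times\g$ the trivial transitive Lie algebroid. A map $\mu:M\to\g^*$ defines the closed $2$-section
\begin{equation}\label{Omu}
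\Omega_\mu((v,a),(w,b))=\langle d\mu(v),b\rangle-\langle d\mu(w),a\rangle-\langle\mu,[a,b]\rangle .
\end{equation}
For $M=\g^*$ and $\mu=\mathrm{id}$ it covers the Lie-Poisson structure. Up to sign conventions, this is the canonical cover of $\g^*$. The dual of any Lie algebroid has a canonical cover as well \cite{LMM,MPR}.

$(iii)$ A {\it symplectic Lie algebra} is a Lie algebra $\f$ with a nondegenerate $2$-cocycle. If $\f$ acts on $M$, the action algebroid is symplectic-like. The Poisson structure which it covers is the image of the $r$-matrix inverse to the cocycle. We say that it is {\it induced by $\f$}.
\end{examples}

Recall that $S\subset M$ is a Poisson transversal if $TM|_S=TS\oplus\pi^\sharp(TS^0)$. The bracket of two functions on $S$ is computed with extensions whose Hamiltonian vector fields are tangent to $S$.

\begin{lemma}\label{transversal}
If $A$ covers $M$ and $S$ is a Poisson transversal, then $\rho^{-1}(TS)$ covers $S$.
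\end{lemma}

\begin{proof}
The anchor is transverse to $S$, so $\rho^{-1}(TS)$ is a Lie subalgebroid. It is the orthogonal of $\sigma(TS^0)$, on which $\Omega$ is nondegenerate. Hence it is symplectic-like. It contains the Hamiltonian sections of the extensions just described.
\end{proof}

By Weinstein's splitting theorem \cite{W1}, it follows that $\pi$ is covered near a point if and only if its transverse Poisson structure is. So the local problem reduces to zeros of $\pi$.

Let $I_N$ denote the ideal of a submanifold $N$. Following \cite{LP}, we call a Poisson submanifold {\it coabelian} if $\{I_N,I_N\}\subset I_N^2$. At a zero of $\pi$, its conormal space is then an abelian ideal of the isotropy algebra. A regular level set of a Casimir function is coabelian.

\begin{lemma}\label{orbit}
Let $N$ be a germ of an orbit of a cover $A$, of codimension $c$. Then $N$ is a coabelian Poisson submanifold, covered by $A|_N$. If $\dim M$ is even, the Pfaffian of $\pi$ lies in $I_N^c$.
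\end{lemma}

\begin{proof}
Hamiltonian vector fields lie in the image of $\rho$, so $N$ is a Poisson submanifold, and $A|_N$ induces its bracket. For $f\in I_N$, the section $H_f$ vanishes on $N$ by \eqref{perp}. Hence $\Omega(H_f,H_g)\in I_N^2$ for $f,g\in I_N$. Finally, take coordinates $x_1,\dots,x_{2n}$ of which $c$ vanish on $N$. The Pfaffian is a constant multiple of $\Omega^n(H_{x_1},\dots,H_{x_{2n}})$, which lies in $I_N^c$.
\end{proof}

The next statement is a direct consequence of K.~Saito's theory of free divisors.

\begin{proposition}\label{surfaces}
Every real analytic or holomorphic Poisson surface has a cover.
\end{proposition}

\begin{proof}
We may suppose that $M$ is connected and $\pi\not\equiv0$. Write locally $\pi=g^2h\,\partial_x\wedge\partial_y$ with $h$ square-free. The vector fields preserving the ideal $(h)$ have a basis $\xi_1,\xi_2$ with $\xi_1\wedge\xi_2=h\,\partial_x\wedge\partial_y$ \cite[\S1]{Sa2}. The module spanned by $g\xi_1$ and $g\xi_2$ is involutive and depends only on $\pi$. These modules define a Lie algebroid of rank two on which $\pi$ is nondegenerate. In rank two every $2$-section is closed.
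\end{proof}

\section{The structure of a cover near a zero}\label{s3}

A transitive Lie algebroid is locally isomorphic to $TM\times\g$ \cite{Ma}. The proof uses only flows of sections, and applies in all three categories. Let $\Omega$ be a symplectic-like section of $TM\times\g$, with $M$ connected. For a vector field $v$ and constant sections $a,b\in\g$, the equation $d^A\Omega(v,a,b)=0$ reads
\begin{equation}\label{closed}
v\big(\Omega(a,b)\big)=\Omega([a,b],v).
\end{equation}

\subsection{Reduction by an abelian ideal}

\begin{proposition}\label{abelian}
If $\g$ has a nonzero abelian ideal, then the Poisson structure covered by $(TM\times\g,\Omega)$ has a cover of smaller rank.
\end{proposition}

\begin{proof}
Let $\ab$ be the ideal, regarded as a subbundle of $A=TM\times\g$. It satisfies $\rho(\ab)=0$ and $\lcf\Gamma(A),\Gamma(\ab)\rcf\subset\Gamma(\ab)$. By \eqref{closed}, the restriction of $\Omega$ to $\ab$ is constant. So $\ab_0=\ab\cap\ab^\perp$ is a subbundle.

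For $X,Y\in\Gamma(\ab^\perp)$ and $a\in\Gamma(\ab)$, the equation $d^A\Omega(X,Y,a)=0$ reduces to $\Omega(\lcf X,Y\rcf,a)=0$. Thus $\ab^\perp$ is a Lie subalgebroid. In it, $\ab_0$ is an ideal with zero anchor, and it is the kernel of the restriction of $\Omega$. Therefore $A'=\ab^\perp/\ab_0$ is a symplectic-like Lie algebroid of smaller rank.

By \eqref{perp}, every $H_f$ takes values in $\ab^\perp$. Its class is the Hamiltonian section of $f$ in $A'$, so $A'$ induces the same bracket.
\end{proof}

The new cover need not be transitive. This is how Poisson submanifolds will appear.

\subsection{The semisimple case}
By a {\it slice} in $\s^*$ at $\mu_0$ we mean the germ of a submanifold complementary at $\mu_0$ to the coadjoint orbit, with its structure of Poisson transversal. Its cotangent space at $\mu_0$ is the stabilizer $\s_{\mu_0}$. Slices are covered, by Lemma \ref{transversal}.

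\begin{proposition}\label{semisimple}
Suppose that $(TM\times\s,\Omega)$ covers $\pi$, with $\s$ semisimple, and that $\pi(x)=0$. Then $(M,x)$ is Poisson isomorphic to a slice in $\s^*$.
\end{proposition}

\begin{proof}
By the Whitehead lemmas there is a unique $\mu:M\to\s^*$ such that $\Omega(a,b)=-\langle\mu,[a,b]\rangle$ for $a,b\in\s$. As $[\s,\s]=\s$, equation \eqref{closed} gives $\Omega(v,b)=\langle d\mu(v),b\rangle$ for all $b\in\s$. Hence
$$\Omega=\Omega_\mu+\rho^*\beta$$
for a closed $2$-form $\beta$ on $M$.

Since $K_x^\perp\subset K_x=\s$, the space $K_x^\perp$ is the kernel of $\Omega|_{K_x}$, namely $\s_{\mu(x)}$. The form $\Omega$ pairs it perfectly with $A_x/K_x=T_xM$, by $(v,b)\mapsto\langle d\mu(v),b\rangle$. This means that $\mu$ embeds a neighborhood of $x$ as a slice $S$ at $\mu(x)$. By Lemma \ref{transversal} and Example \ref{ex}$(ii)$, $\Omega_\mu$ covers the Poisson structure of $S$.

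It remains to remove $\beta$, which we do by Moser's method (cf.\ \cite{LLSS}). Put $\Omega_t=\Omega_\mu+t\rho^*\beta$. If $X\in A_x$ is in the kernel of $\Omega_t$, then $X\in K_x^\perp\subset K_x$. So $i_X\Omega=i_X\Omega_t=0$ and $X=0$. Thus $\Omega_t$ is nondegenerate near $x$ for $0\le t\le1$.

Write $\beta=d\theta$ with $\theta(x)=0$, and define $X_t$ by $i_{X_t}\Omega_t=-\rho^*\theta$. These sections vanish at $x$, so their flow is defined up to time one over a neighborhood of $x$. It consists of Lie algebroid automorphisms $\Phi_t$ with $\Phi_t^*\Omega_t=\Omega_\mu$. The base map of $\Phi_1$ is the required isomorphism.
\end{proof}

\subsection{The structure theorem}

\begin{theorem}\label{structure}
Let $x$ be a zero of $\pi$, and suppose that $\pi$ is covered near $x$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] Some cover of a neighborhood of $x$ has an orbit of positive codimension through $x$. This orbit is a coabelian Poisson submanifold and is itself covered.
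\item[(b)] $(M,x)$ is isomorphic to a slice at a point $\mu_0\in\s^*$, with $\s$ semisimple. If $\mu_0\ne0$, there is a Casimir function with nonzero differential at $x$.
\end{enumerate}
Consequently there are germs of covered Poisson submanifolds $M=N_0\supset\dots\supset N_k\ni x$ such that each $N_{i+1}$ is coabelian in $N_i$ and $N_k$ is a slice in the dual of a semisimple Lie algebra. The zero algebra is allowed.
\end{theorem}

\begin{proof}
Among the covers of neighborhoods of $x$, choose one of minimal rank. If it is not transitive at $x$, then (a) holds by Lemma \ref{orbit}. Otherwise it is $TM\times\g$ near $x$. By Proposition \ref{abelian}, $\g$ has no nonzero abelian ideal, so it is semisimple and Proposition \ref{semisimple} applies.

The Killing form defines a quadratic Casimir function on $\s^*$. If $\mu_0\neq0$, its differential at $\mu_0$ is a nonzero element of $\s_{\mu_0}$. Its restriction to the slice is therefore a Casimir function with nonzero differential. The last assertion follows by induction on $\dim M$.
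\end{proof}

\begin{corollary}\label{linear}
Suppose that no coabelian Poisson submanifold of positive codimension passes through the zero $x$. Then $\pi$ is covered near $x$ if and only if $(M,x)\cong(\s^*,0)$ for a semisimple $\s$. In particular, a Poisson structure with semisimple isotropy at $x$ is covered near $x$ if and only if it is linearizable at $x$.
\end{corollary}

\begin{proof}
The hypothesis excludes (a), and it excludes $\mu_0\ne0$ in (b). It holds when the isotropy algebra has no nonzero abelian ideal. The converse is Example \ref{ex}$(ii)$.
\end{proof}

Thus Weinstein's smooth nonlinearizable structures with semisimple isotropy \cite{W1,W2} have no covers.

We call a zero $x$ {\it primitive} if $\dim M\ge2$ and the only germs of Poisson submanifolds at $x$ are $\{x\}$ and $M$.

\begin{corollary}\label{primitive}
If $\pi$ is covered near a primitive zero $x$, then one of the following holds.
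\begin{enumerate}
\item[(a)] There is a cover with $\rho_x=0$. The linear part of $\pi$ at $x$ vanishes, and its quadratic part is induced by a linear action of a symplectic Lie algebra.
\item[(b)] $(M,x)\cong(\s^*,0)$ with $\s$ simple.
\end{enumerate}
In particular, a quadratic Poisson structure with a primitive zero at the origin is covered near it if and only if it is induced by such a linear action.
\end{corollary}

\begin{proof}
In case (a) of the theorem the orbit is $\{x\}$, so $\rho_x=0$. Then $A_x$ is a symplectic Lie algebra, and it acts on $T_xM$ through the linear parts of the anchors. In a suitable symplectic frame we have $\pi=\sum\rho(e_i)\wedge\rho(f_i)$, which gives the statement on jets.

In case (b), primitivity forces $\mu_0=0$. The annihilator of an ideal of $\s$ is a Poisson submanifold, so $\s$ is simple. The last assertion follows with Example \ref{ex}$(iii)$.
\end{proof}

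\section{Poisson structures without covers}\label{s4}

\subsection{The projectivized normal space}
Let $N$ be the orbit of a cover through a zero $x$, and put $V=T_xM/T_xN$. Choose transverse coordinates $y_1,\dots,y_c$ vanishing on $N$, and regard them also as a basis of $V^*$. The leading terms at $x$ of the functions $\{y_i,y_j\}\in I_N^2$ define a quadratic bivector $q$ on $V$. It projects to a bivector $\bar q$ on $\PP(V)$.

\begin{lemma}\label{normal}
Suppose that the linear parts at $x$ of all Hamiltonian vector fields act on $V$ by scalars. Then $\bar q$ is induced by a symplectic Lie subalgebra of $\mathfrak{pgl}(V)$.
\end{lemma}

\begin{proof}
Extend $k\in K_x$ to a section. The linear part of its anchor induces a linear vector field $L(k)$ on $V$, which depends only on $k$, and $L$ is a Lie algebra homomorphism. Let $\ii\subset K_x$ be the ideal of those $k$ for which $L(k)$ is scalar.

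By hypothesis $K_x^\perp\subset\ii$, so $\ii^\perp\subset K_x$. The cocycle identity shows that $\ii^\perp$ is a subalgebra. Therefore $\f=\ii^\perp/(\ii\cap\ii^\perp)$ is a symplectic Lie algebra, and $L$ embeds it in $\mathfrak{pgl}(V)$.

For $\theta\in V^*$, the section $H_\theta$ vanishes on $N$. Let $h_\theta(v)\in A_x$ be its derivative in the direction $v\in V$. Differentiating the definitions of $H_\theta$ and of the bracket gives
$$\Omega(k,h_\theta(v))=\theta(L(k)v)\quad(k\in K_x),\qquad q_v(\theta,\theta')=\Omega(h_\theta(v),h_{\theta'}(v)).$$
The covectors of $\PP(V)$ at $[v]$ correspond to the $\theta$ with $\theta(v)=0$. For these, the first identity shows that $h_\theta(v)\in\ii^\perp$, and that its class in $\f$ is $\sigma(\theta)$ for the action algebroid of $\f$ on $\PP(V)$. The second identity then says that this algebroid induces $\bar q$.
\end{proof}

\begin{lemma}\label{cubic}
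A bivector on $\PP^2(\C)$ whose zero divisor is a nonsingular cubic $C$ is not induced by a symplectic Lie subalgebra of $\mathfrak{pgl}_3(\C)$.
\end{lemma}

\begin{proof}
Suppose that $\f$ induces it. At a fixed point of $\f$ the bivector would vanish to second order, so there is none. A one-dimensional orbit would be open in $C$. This is impossible, since no nonzero element of $\mathfrak{pgl}_3(\C)$ is tangent to $C$.

So $\f$ is transitive. Regarded in $\mathfrak{sl}_3(\C)$ it is irreducible, and hence semisimple. But a $2$-cocycle on a nonzero semisimple algebra has the form $B(e,[\cdot,\cdot])$, with $B$ the Killing form. Such a cocycle is either zero or has $e\neq0$ in its kernel.
\end{proof}

\subsection{Dimension three}
For a function $\varphi(x_1,x_2,x_3)$, let $\pi_\varphi$ be the Jacobian structure, given by $\{x_1,x_2\}=\partial_3\varphi$ and its cyclic permutations. If $\varphi$ is a cubic form, the wedge product of $\pi_\varphi$ with the Euler field is $3\varphi\,\partial_1\wedge\partial_2\wedge\partial_3$. So $\pi_\varphi$ projects to a bivector on $\PP^2$ with zero divisor $\{\varphi=0\}$. A real cubic form is called nonsingular if it is nonsingular over $\C$.

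A zero of $\pi$ is {\it algebraically isolated} if the Taylor series of the coefficients of $\pi$ generate an ideal of finite codimension.

\begin{theorem}\label{three}
Let $x$ be an algebraically isolated zero of a Poisson structure on a manifold of dimension three.
\begin{enumerate}
\item If the linear part at $x$ is nonzero, then $\pi$ is covered near $x$ if and only if its isotropy algebra is simple and it is linearizable.
\item If the $2$-jet at $x$ is $\pi_\varphi$, for a nonsingular cubic form $\varphi$, then $\pi$ is not covered near $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
A Poisson curve through $x$ would consist of zeros. If $\{x_3=0\}$ were a Poisson surface, the coefficients of $\pi$ would lie in the ideal generated by the two functions $x_3$ and $\{x_1,x_2\}$. In both cases the ideal of coefficients would have infinite codimension. So $x$ is primitive, and Corollary \ref{primitive} gives (1).

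In case (2), the same corollary would give a cover with orbit $\{x\}$. After complexification, Lemmas \ref{normal} and \ref{cubic} contradict each other.
\end{proof}

\begin{examples}
$(i)$ The structure \eqref{A2} is $\pi_\varphi$ for $\varphi=xy+z^3/3$. Its coefficients generate $(x,y,z^2)$, and its linear part is nonzero and solvable. So it is not covered near the origin.

$(ii)$ The elliptic quadratic brackets $\pi_\varphi$, with $\varphi=x^3+y^3+z^3+3\tau xyz$ and $\tau^3\ne-1$, are not covered near the origin.

By Lemma \ref{transversal}, none of these germs is a Poisson transversal in the dual of a Lie algebroid. In particular, none is the transverse structure to a coadjoint orbit of a finite-dimensional Lie algebra.
\end{examples}

\subsection{A log symplectic example}
Let $\varphi$ be a nonsingular cubic form. On the space with coordinates $(w,x_1,x_2,x_3)$ consider the Poisson structure
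\begin{equation}\label{elliptic}
\pi=\partial_w\wedge(x_1\partial_1+x_2\partial_2+x_3\partial_3)+\pi_\varphi .
\end{equation}
Its Pfaffian is $3\varphi$, so it is symplectic off a reduced hypersurface. It is Pym's local model for the Feigin-Odesskii structure $q_{5,1}$ on $\PP^4$ along its elliptic curve of zeros \cite{Py}.

\begin{theorem}
The structure \eqref{elliptic} is not covered near the origin.
\end{theorem}

\begin{proof}
Its isotropy algebra is solvable and its Casimir functions are locally constant. So case (b) of Theorem \ref{structure} does not occur. If $\pi$ is covered, some cover therefore has an orbit $N\ni0$ of codimension $c\ge1$. By Lemma \ref{orbit}, $\varphi\in I_N^c$.

If $c=1$, then $\varphi$ vanishes on the hyperplane $T_0N$ and has a linear factor, which is false. If $c\ge2$, the derivatives of $\varphi$ vanish on $N$, so $N$ lies in the $w$-axis. Since $\varphi$ has order three, $c\ne4$. Hence $N$ is the $w$-axis.

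The Hamiltonian vector field of $w$ acts on the normal space by a scalar, and those of the $x_i$ act by zero. Moreover $q=\pi_\varphi$. Lemmas \ref{normal} and \ref{cubic} again give a contradiction.
\end{proof}

\section{Covers and the variation of symplectic areas}\label{s5}

\subsection{An integrality condition}
Let $A$ cover $\pi$, and let $\varphi$ be a Casimir function. Since $\rho(H_\varphi)=0$, the operator
$$\Lambda=\lcf H_\varphi,\cdot\rcf$$
is a vector bundle endomorphism of $A$. It maps $A_p$ into $K_p$, and it equals $\ad H_\varphi(p)$ on $K_p$.

Let $L$ be a symplectic leaf along which $d\varphi\neq0$ and $\pi$ has corank one. Differentiating the symplectic areas of $2$-cycles with respect to $t=\varphi$ defines a class $v\in H^2(L)$. The coefficients are real or complex, according to the category. In the holomorphic case we assume that $L$ is Stein. The kernel $K$ is a vector bundle over $L$, because $L$ lies in a single orbit.

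\begin{lemma}\label{holonomy}
Let $p\in L$ and $\delta\in\pi_2(L,p)$.
\begin{enumerate}
\item The eigenvalues $\lambda$ of $\Lambda$ are constant along $L$, and $\lambda\,v(\delta)\in2\pi i\,\Z$.
\item If $\lambda\neq0$ has multiplicity $n$, its generalized eigenbundle over $L$ has first Chern class $\pm n\lambda v/2\pi i$.
\item If $A$ is the Atiyah algebroid of a principal $G$-bundle, then $\exp(v(\delta)H_\varphi(p))=1$ in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a vector field $\xi$ along $L$ with $\xi\varphi=1$. Let $s:TL\to T^*M|_L$ be the splitting of $\pi^\sharp$ whose image annihilates $\xi$. Then
$$[s(u),s(u')]-s[u,u']=\kappa(u,u')\,d\varphi,$$
where $\kappa$ is a closed $2$-form of class $\pm v$ \cite{CF2}. Indeed, in a local product chart with $\xi=\partial_t$, the form $\kappa$ is, up to sign, the $t$-derivative of the leafwise symplectic form. Also, $d\varphi$ is central in the cotangent algebroid.

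Applying $\sigma$, we see that $\nabla_u=\lcf\sigma s(u),\cdot\rcf$ is a connection on $K|_L$ with curvature $\kappa\Lambda$, for which $H_\varphi$ and $\Lambda$ are parallel. The nonzero eigenvalues of $\Lambda$ on $A$ are those on $K$. So they are constant along $L$, and (2) is the Chern-Weil formula.

Represent $\delta$ by a map from a disc which is constant on the boundary. Pull everything back and write $\kappa=d\theta$ on the disc. Then $\nabla-\theta\Lambda$ is flat, and $\Lambda$ is parallel for it. So the holonomy of $\nabla$ around the boundary is $\exp(\mp v(\delta)\Lambda)$. This holonomy is trivial, which proves (1).

In case (3), $\sigma s$ is a principal connection over $L$ with curvature $\pm\kappa H_\varphi$, and the same argument takes place in $G$.
\end{proof}

\subsection{A stable obstruction}

\begin{theorem}\label{ball}
Let $M$ be a smooth Poisson $3$-manifold with a zero $x$ of isotropy $\mathfrak{so}(3)$. Suppose that $\varphi:M\setminus\{x\}\to(0,1)$ is a fiber bundle whose fibers are symplectic leaves diffeomorphic to $S^2$, shrinking to $x$ as $t\to0$. Let $a(t)$ be their area. The following are equivalent:
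\begin{enumerate}
\item $M$ has a cover;
\item $a'$ vanishes nowhere;
\item $M$ is Poisson isomorphic to an open ball, possibly of infinite radius, centered at the origin of $\mathfrak{so}(3)^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Conn's theorem \cite{Co2}, $\pi$ is linearizable at $x$. In particular $a'\ne0$ near $t=0$.

Assume (1). By Lemma \ref{holonomy}, the continuous function $(a'\circ\varphi)^2\tr\Lambda^2$ on $M\setminus\{x\}$ takes values in $4\pi^2\Z$. So it is constant, and (2) will follow if $\tr\Lambda^2\neq0$ near $x$.

The kernel of $\sigma_x$ is an abelian ideal, by \eqref{perp} and Lemma \ref{orbit}, so it is zero. Thus $A$ is transitive near $x$, and $K$ is a subbundle there. Extend the Killing form of $K$ to a smooth bilinear form $B$ on $A$ near $x$. On $T_x^*M=\mathfrak{so}(3)$, the form $\sigma^*B$ is the trace form of a faithful representation. It is therefore negative definite at $x$, and also nearby. Hence $\tr\Lambda^2=\sigma^*B(d\varphi,d\varphi)<0$ on a punctured neighborhood of $x$.

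Assume (2). Extend the linearizing chart to a diffeomorphism onto a ball which sends each leaf to the coadjoint orbit of the same area. The two leafwise area forms agree near $x$ and have the same integral on each leaf. Moser's argument with a parameter gives (3). Finally, (3) implies (1) by Example \ref{ex}$(ii)$.
\end{proof}

Let $\pi_0$ be the Lie-Poisson structure of $\mathfrak{so}(3)^*=\R^3$ multiplied by $1+|p|^2$. The sphere of radius $t$ has area $4\pi t/(1+t^2)$, which is maximal at $t=1$. This is a classical nonintegrable example \cite{CF2}. Note that nonintegrability alone does not obstruct covers, by Example \ref{ex}$(i)$.

\begin{corollary}\label{stable}
Every smooth Poisson structure on the ball $|p|<3$ which is sufficiently close to $\pi_0$ in the uniform $C^1$-norm is covered near each point of $|p|\le2$, but has no global cover.
\end{corollary}

\begin{proof}
Identify a bivector with the vector field $W$ of its components, which is normal to the leaves. Then $\pi_0$ corresponds to $W_0=(1+|p|^2)p$. A nearby $W$ has a unique zero in $|p|\le 2$. It is close to $0$, and its isotropy algebra has negative definite Killing form. So local covers exist, by Conn's theorem and Example \ref{ex}$(i)$.

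After a small translation, $W(0)=0$ and $|W-W_0|\le\varepsilon|p|$ for $|p|\le 5/2$. The leaves are then transverse to the rays. Along a leaf, $\log|p|$ varies at rate $O(\varepsilon)$ with respect to the angular displacement.

For $0<t<2$, all the meridians of $S^2$ therefore lift to the leaf through $(0,0,t)$. The lifts end at one point, since the meridians form a homotopy with fixed ends. So this leaf is a radial graph over $S^2$, close in $C^1$ to the sphere of radius $t$.

These leaves and the origin fill an open set as in Theorem \ref{ball}. The inequalities $a(1/2)<a(1)>a(3/2)$ persist for small $\varepsilon$, so $a'$ has a zero.
\end{proof}

\section{Isolated zeros of holomorphic Poisson threefolds}\label{s6}

In the holomorphic category we can remove the hypotheses on the jets in Theorem \ref{three}. We first state the results from singularity theory which will be used.

Let $\varphi:(\C^3,0)\to(\C,0)$ have an isolated critical point, and let $B$ be a Milnor ball. For small $t\neq0$, the fiber $X_t=B\cap\varphi^{-1}(t)$ has the homotopy type of a wedge of $2$-spheres. The tube $B\cap\{|\varphi|<\varepsilon\}$ is contractible. For a holomorphic $3$-form $\nu$, let $s_\nu(t)\in H^2(X_t,\C)$ be the class of the Gelfand-Leray form $\nu/d\varphi$. A general reference for (F1) and (F2) is \cite[Part III]{AGV}.

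\smallskip
\noindent(F1) If $s_\nu=0$, then $\nu=d\varphi\wedge d\beta$ for a holomorphic $1$-form $\beta$ (Brieskorn and Sebastiani). For a holomorphic $2$-form $\eta$ and a flat family of cycles $\delta(t)$, the integral $\int_{\delta(t)}\eta$ has derivative $\langle s_{d\eta},\delta\rangle$ and tends to $0$ as $t\to0$ in a sector (Malgrange).

\noindent(F2) The section $s_\nu$ expands in terms $t^\alpha(\log t)^j$ with flat coefficients. There is a mixed Hodge structure on $H^2(X_t)$ with the following two properties \cite{Va}. If the least exponent $\alpha$ of $s_\nu$ is at most $0$, the sum of the terms with that exponent lies in $F^2$. Every eigenvector of the monodromy with eigenvalue different from $1$ lies in $W_2$.

\noindent(F3) If $\varphi$ lies in its Jacobian ideal, then in suitable coordinates it is weighted homogeneous with positive weights \cite{Sa1}.

\noindent(F4) A reduced hypersurface germ with free tangent sheaf is smooth \cite{SS}.

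\begin{theorem}\label{threefold}
A holomorphic Poisson structure on a threefold has a holomorphic cover near an isolated zero if and only if its isotropy algebra there is $\mathfrak{sl}_2(\C)$.
\end{theorem}

\begin{proof}
If the isotropy is $\mathfrak{sl}_2(\C)$, then $\pi$ is linearizable \cite{Co1} and hence covered. For the converse, Theorem \ref{three} leaves the case where the linear part vanishes. The zero is primitive, so by Corollary \ref{primitive} we may take a cover $A$ with $\rho_0=0$. We shall reach a contradiction.

The contraction of $\pi$ with a volume form is an integrable $1$-form with an isolated zero. By Malgrange's theorem \cite{Mal}, it is a unit times an exact form. So $i_\pi\nu=d\varphi$ for some volume form $\nu$ and some $\varphi$ with $\varphi(0)=0$. This function has an isolated critical point and order $m\ge3$.

Up to sign, the symplectic form of $X_t$ is $\nu/d\varphi$. We may therefore take for $v(t)$ the Gauss-Manin derivative of $s_\nu(t)$. Let $\m$ denote the maximal ideal at $0$.

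\smallskip
{\it First step: $A$ is transitive on a punctured ball.} The locus where $\rho$ has rank less than $3$ is analytic and invariant under Hamiltonian flows. Suppose that it has a component of positive dimension at $0$. This component has dimension at least two, and if it is a surface then $\varphi$ is constant on it. In either case it contains the normal irreducible surface $X=\{\varphi=0\}$. So all anchors are tangent to $X$.

Write $\pi=\sum\rho(e_i)\wedge\rho(f_i)$ as before. On $X\setminus\{0\}$ we have $\rho(e_i)\wedge\rho(f_i)=g_i\pi$, where the $g_i$ extend holomorphically to $X$ and $\sum g_i=1$. One of the $g_i$ is a unit. The corresponding two vector fields form a frame on $X\setminus\{0\}$ near $0$, and so a basis of the reflexive tangent sheaf of $X$. This contradicts (F4).

\smallskip
{\it Second step: $v\equiv0$.} Suppose not. The punctured ball is $2$-connected. Hence the restriction of $A$ to it, as a real Lie algebroid, is the Atiyah algebroid of a principal bundle with simply connected group $G$ \cite{Ma,CF1}. Moreover $H_\varphi$ has no zeros there, by \eqref{perp}.

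Choose $t$ and a sphere $\delta$ in $X_t$ with $v(\delta)\ne0$. By Lemma \ref{holonomy}(3), $\exp(v(\delta)H_\varphi)=1$. So $\ad H_\varphi$ is diagonalizable. It is nonzero, because a central one-parameter subgroup of a simply connected group is not periodic. Thus $\Lambda$ has a nonzero eigenvalue.

The coefficients of the characteristic polynomial of $\Lambda$ are holomorphic functions of $\varphi$. Let $\lambda(t)\not\equiv0$ be one of its roots, a convergent Puiseux series. By Lemma \ref{holonomy}(1), the class
$$c=\lambda(t)\,v(t)/2\pi i$$
is integral. Hence it is flat, and it is nonzero. Since $v$ is single valued, the monodromy sends $c$ to a multiple of itself. As it preserves the integral lattice, this multiple is $\pm c$. Correspondingly, $\lambda$ returns to $\pm\lambda$.

Suppose that the sign is $+$. Then $\lambda(\varphi)$ is holomorphic on the Milnor tube. The generalized kernel of $\Lambda-\lambda(\varphi)$ is a coherent sheaf there, and it restricts to the generalized eigenbundle on $X_t$ for small $t\ne0$. Its determinant is a line bundle on a contractible manifold. Lemma \ref{holonomy}(2) gives $c=0$, a contradiction.

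So the sign is $-$, and $\lambda=t^{k/2}u(t)$ with $k$ odd and $u$ a unit. For a section $e$ of $A$ we have
$$\Lambda e=\sum_i\Big(\partial_i\varphi\,\lcf H_{x_i},e\rcf-\big(\rho(e)\partial_i\varphi\big)H_{x_i}\Big).$$
Since $\rho_0=0$, the sections $H_{x_i}$ and $\lcf H_{x_i},e\rcf$ vanish at $0$, and $\rho(e)$ preserves the powers of $\m$. Therefore the entries of $\Lambda$ lie in $\m^m$. Restricting to a line on which $\varphi$ has order $m$, we find $\lambda(t)=O(|t|)$. Hence $k\ge3$.

Integrating $v=2\pi i\,c/\lambda$ gives
$$s_\nu(t)=c_0+t^{1-k/2}u_1(t)\,c,$$
with $c_0$ flat and $u_1$ a unit. The least exponent is negative. By (F2), the real class $c$ lies in $F^2\cap\overline{F^2}\cap W_2$. This space is zero in any mixed Hodge structure, so we again have a contradiction.

\smallskip
{\it Third step: $\varphi$ is a nonsingular cubic form.} Write $\nu=d\eta$. The periods of $s_\nu$ are constant, so (F1) gives $\int_{\delta(t)}\eta=t\langle s_\nu,\delta\rangle$. In other words, the section associated with $\varphi\nu-d\varphi\wedge\eta$ is zero.

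By (F1), we may add an exact form to $\eta$ so that $\varphi\nu=d\varphi\wedge\eta$. Writing $\eta=i_E\nu$, we obtain a vector field with
$$E\varphi=\varphi,\qquad \mathrm{div}_\nu E=1.$$
By (F3) there are coordinates in which $E_0\varphi=\varphi$, where $E_0=\sum w_ix_i\partial_i$ and $w_1\ge w_2\ge w_3>0$. The partial derivatives of $\varphi$ form a regular sequence and $(E-E_0)\varphi=0$. So the coefficients of $E-E_0$ lie in the Jacobian ideal, which is contained in $\m^2$. Evaluating the divergence at $0$ gives $w_1+w_2+w_3=1$.

The $x_1$-axis is not critical, so $\varphi$ contains a monomial $x_1^lx_j$, and $l\ge2$ because $m\geq3$. Then $2w_1+w_3\le1$, which forces $w_1=w_2$. If $w_1>1/3$, no monomial of $\varphi$ involves only $x_1$ and $x_2$. Then $x_3$ divides $\varphi$, and the critical point is not isolated. So all the weights equal $1/3$.

Thus $\varphi$ is a nonsingular cubic form, and the $2$-jet of $\pi$ is a nonzero constant multiple of $\pi_\varphi$. This contradicts Theorem \ref{three}(2).
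\end{proof}

\section{Conclusions and future work}

Having a symplectic-like cover is a strong restriction on a Poisson structure. Near a zero it imposes a composition series modeled on that of a finite-dimensional Lie algebra. Along regular leaves it ties the variation of symplectic areas to the weights of the isotropy of the cover. Methods which start from a cover of finite rank therefore cannot reach all Poisson manifolds. They miss polynomial brackets in dimension three, elliptic log symplectic structures, and open sets of smooth structures.

We have not classified all covered germs. The missing step is to decide when a cover of a coabelian submanifold extends to a neighborhood, and Lemma \ref{normal} gives only a first obstruction. We also do not know whether Proposition \ref{surfaces} holds for smooth surfaces. Another open case is that of smooth covers of an algebraically isolated zero in dimension three with vanishing linear part, beyond Theorem \ref{three}(2). Finally, it would be interesting to know which Poisson manifolds embed as Poisson submanifolds of covered ones.

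\end{document}
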